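\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\res}{\operatorname{res}}

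\begin{document}

\title{A matrix model for semi-simple Frobenius manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach an $N$-matrix model with elementary potentials to the monodromy data of an $N$-dimensional semi-simple Frobenius manifold. Its partition function is a product of screening operators applied to the vacuum, and the coefficients of its genus expansion satisfy an algebraic recursion. We prove that the descendant invariants of all genera are obtained from this expansion by analytic continuation and an explicit scaling limit. The theorem holds whenever the intersection pairing is non-degenerate, and also for all Fano manifolds with semi-simple quantum cohomology. In particular, we get a three-matrix model for the Gromov--Witten theory of $\PP^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
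A semi-simple Frobenius manifold is determined by its monodromy data through a Riemann--Hilbert problem \cite{Du}. Givental's formula \cite{G1} assigns to it invariants of all genera. For quantum cohomology these are the Gromov--Witten (GW) invariants \cite{Te}. Milanov's paper on Hurwitz spaces \cite{Mi2} is motivated by the question whether the invariants can be computed directly from the monodromy data by an explicit recursion. In \cite{Mi3} he calls this the Riemann--Hilbert problem for GW invariants and asks for an answer in terms of vertex algebras. He notes that the known answers, such as the $\mathcal W$-constraints of \cite{BM}, all have conformal dimension at most $1$, and he proposes $\PP^2$ as the next case.

The topological recursion \cite{EO} computes the invariants of every semi-simple Frobenius manifold \cite{DOSS,Mi1}. It can be formulated on a compact curve for Hurwitz spaces \cite{DNOPS,Mi2}, and on a connected open curve in general \cite{XZ}. However, its input is the solution of the Riemann--Hilbert problem rather than the monodromy data.

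An older question is which of these theories are described by a matrix model, as the theory of a point is \cite{Wi,Kon}. There are models for $\PP^1$ \cite{EY,Al,BR,Ya} and for the $ADE$ series \cite{KMMMP,K1}. We do not know of an earlier one for $\PP^2$.

In this paper we treat both questions by one construction. The $\mathcal W$-algebra of \cite{BM} consists of the states killed by the screening operators of the reflection vectors, and such states are hard to find. We use the screening operators themselves. We integrate the vertex operator of the $i$-th reflection vector from a fixed point $w_i$, and we apply the result $n_i$ times to the vacuum. This gives an eigenvalue integral which involves only the monodromy data. Its eigenvalues fill $N$ cuts $[w_i,b_i]$, and the resolvent jumps across the $i$-th cut by the $i$-th reflection. When the cuts become long, the rescaled points $b_i$ tend to the canonical coordinates and the resolvent tends to a period of the Frobenius manifold. Our main result, Theorem \ref{t2}, says that the correlators of all genera then tend to the descendant invariants. There is no restriction on the conformal dimension, and the monodromy group may be infinite.

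Several ingredients are borrowed. The screening representation of matrix models is due to Kharchev, Marshakov, Mironov, Morozov and Pakuliak \cite{KMMMP} and to Kostov \cite{K1}. Kostov also describes the end points of the cuts as twist fields which merge in a scaling limit \cite{K1,K2}. The vertex operators defined by periods were introduced by Givental \cite{G2}. Section \ref{sec:genus} adapts the derivation of the topological recursion for two-body interactions in \cite{BEO}; for hard edges see \cite{CN}. What is new is the model and the limit theorem.

\subsection{Organization of the paper}
The results are stated in Section \ref{sec:results}. Section \ref{sec:periods} collects the facts about periods that we need. In Section \ref{sec:genus} we solve the loop equations and continue the solution to cuts of any length. For long cuts the problem separates into an outer part near the points $b_i$ and an inner part near the points $w_i$. These are studied in Section \ref{sec:fields} and matched in Section \ref{sec:limit}.

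\subsection{Future directions}
Our limit is taken genus by genus, after analytic continuation. The integrand is complex, and we do not claim that the continued series is the large $n_i$ asymptotic of the integral over some contour. Finding such contours would give a non-perturbative definition of the total descendant potential. It would also be interesting to modify the model so as to include the manifolds excluded by condition (L) below, for example the simple elliptic singularities.

\section{Statement of the main results}\label{sec:results}

\subsection{Monodromy data}
Let $M$ be a semi-simple Frobenius manifold of dimension $N$. We denote by $H$ the space of flat vector fields, by $(\ ,\ )$ the pairing, by $1$ the unit, by $E$ the Euler field, and by $\theta$ the grading operator. We allow $\theta$ to differ from its semi-simple part $\theta_{\rm ss}$. Put
\[
\cH=H[z,z^{-1}],\quad \cH_+=H[z],\quad \cH_-=z^{-1}H[z^{-1}],\quad
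\Omega(f,g)=\res_{z=0}(f(-z),g(z))\,dz .
\]
Let us fix a calibration $S(t,z)=1+S_1(t)z^{-1}+\cdots$ (see \cite[\S8.1]{Mi2}). It preserves $\Omega$ and satisfies $z\partial_vS=v\bullet S$ and $D_tS=SD$, where
\[
D_t=z\partial_z+\tfrac12-\theta+z^{-1}E\bullet_t,\qquad
D=z\partial_z+\tfrac12-\theta+\sum_{l\ge1}\rho_lz^{-l}.
\]
The operators $\rho_l$ are constant and $[\theta_{\rm ss},\rho_l]=-l\rho_l$. In quantum cohomology $\rho_1=c_1\cup$ and the other $\rho_l$ vanish. We identify $t\in M$ with $S_1(t)1\in H$.

The operator $D$ is skew for $\Omega$ and preserves $\cH_-$. The space $\cH$ is the direct sum of its generalized eigenspaces $\cH^\mu$. These are finite-dimensional, they split along $\cH_\pm$, and $z\cH^\mu=\cH^{\mu+1}$. For $\alpha\in H$ the \emph{calibrated periods} are defined by
\begin{equation}\label{cal}
\tf_\alpha(x)=\sum_{n\in\ZZ}\tI^{(n)}_\alpha(x)(-z)^n:=
\frac{x^{-D}}{\Gamma(1-D)}\sum_{n\in\ZZ}(-z)^n\alpha .
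\end{equation}
Each $\tI^{(n)}_\alpha$ is a polynomial in $\log x$ and in complex powers of $x$. The germs of the $\tf_\alpha$ form a local system $\VV$ of rank $N$ on $\CC^*$, and we regard $\alpha$ as a local section of $\VV$. The \emph{periods} $I^{(n)}_\alpha(t,x)$ are the coefficients of $(-z)^n$ in $f_\alpha:=S\tf_\alpha$.

Let $t$ be a point whose canonical coordinates $u_i$ are non-zero and have distinct arguments. If the $u_i$ are distinct, this can be arranged by a shift along $1$. Choose disjoint convex open sectors $\Sigma_i\ni u_i$ with vertex $0$. The \emph{reflection vector} $\alpha_i\in\VV(\Sigma_i)$ is defined up to sign as follows. Its periods, continued from $\infty$ inside $\Sigma_i$, are odd in $(x-u_i)^{1/2}$, and
\begin{equation}\label{refl}
I^{(0)}_{\alpha_i}(t,x)=(x-u_i)^{-1/2}\big(\sqrt2\,\Psi_i+O(x-u_i)\big),
\end{equation}
where $\Psi_i$ is the $i$-th idempotent normalized to length $1$. The $\alpha_i$ are locally constant in $t$. Up to the braid group action they are equivalent to the central connection matrix \cite{CM}. Our model depends only on $(\ ,\ )$, $1$, $D$ and the $\alpha_i$.

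We will need the following Lefschetz type condition:
\begin{equation}\tag{L}
\operatorname{Ker}D\subset\cH_- .
\end{equation}
It holds if $\theta$ has no eigenvalue in $\frac12+\ZZ$, which is equivalent to the non-degeneracy of the intersection pairing. This covers generic Frobenius manifolds and the quantum cohomology of manifolds of even dimension. For the quantum cohomology of any $X$, condition (L) asks that $c_1\cup$ be injective on $H^{\dim X-1-2k}(X)$ for $k\ge0$. By the hard Lefschetz theorem it holds if $X$ is Fano.

\subsection{The matrix model}
Let $\pi_k$ be the projection of $\cH$ onto $z^kH[z]$. The operator $C=D\pi_1-\pi_0D$ has finite rank. For $\xi=\sum\xi_kz^k\in\cH$ put
\[
V_\alpha(\xi;x)=\Omega(\tf_\alpha(x),\xi)=\sum_k(\tI^{(-k-1)}_\alpha(x),\xi_k),\qquad
K_{\alpha\beta}(x,y)=\frac{\Omega(C\tf_\alpha(x),\tf_\beta(y))}{x-y}.
\]
If $\rho_l=0$ for $l>1$, the numerator is $(\tI^{(0)}_\alpha(x),(y-\rho_1)\tI^{(0)}_\beta(y))$. A prime will denote $\partial_x$.

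On $\Sigma:=\bigsqcup\Sigma_i$ we write $V(\xi)$ for the function equal to $V_{\alpha_i}(\xi;\cdot)$ on $\Sigma_i$. Similarly $K:=K_{\alpha_i\alpha_j}$ on $\Sigma_i\times\Sigma_j$. By Lemma \ref{le:K} there is a symmetric holomorphic function $A$ on $\Sigma\times\Sigma$, unique up to a locally constant function, such that
\[
K(x,y)=\frac{2\delta_{ij}}{x-y}+\partial_xA(x,y),\qquad (x,y)\in\Sigma_i\times\Sigma_j .
\]

Let us fix \emph{walls} $w_i\in\Sigma_i$. Take $\bq\in\cH_+$ such that $V=V(\bq)$ satisfies $V'(w_i)\ne0$ for all $i$. The model is
\begin{equation}\label{Z}
Z=\int\prod_{i=1}^N\Delta_i^2\ 
\exp\Big(\frac1\epsilon\sum_aV(x_a)+\frac12\sum_{a,b}A(x_a,x_b)\Big)\prod_adx_a .
\end{equation}
For each $i$ there are $n_i$ variables $x_a$ with Vandermonde determinant $\Delta_i$. They run over a short segment which starts at $w_i$ and on which $V'(w_i)(x-w_i)\le0$. Thus \eqref{Z} is an $N$-matrix integral with double trace interactions.

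Let $\Gamma^\alpha(x)$ be the vertex operator which first translates $\bq$ by $-\epsilon\tf_\alpha(x)_+$ and then multiplies by $e^{V_\alpha(\bq;x)/\epsilon}$. By Lemma \ref{le:K}, up to a constant factor,
\[
Z=\prod_{i=1}^N\Big(\int_{w_i}\Gamma^{\alpha_i}(x)\,e^{A(x,x)/2}\,dx\Big)^{n_i}\cdot1 .
\]

The substitution $x_a=w_i-\epsilon y_a/V'(w_i)$ expresses the asymptotic expansion of $Z$ as $\epsilon\to0^+$ through moments of Wishart matrices. Its coefficients are polynomials in the $n_i$. Put $s_i=\epsilon n_i$. By the usual count of ribbon graphs, the joint cumulant of the statistics $\sum_ah_k(x_a)$, $1\le k\le n$, has the form
\[
\sum_{g\ge0}\epsilon^{2g-2+n}F_g[h_1,\dots,h_n].
\]
The \emph{correlator} $F_g[h_1,\dots,h_n]$ is a formal power series in $s$. Its coefficients are polynomials over $\mathbb Q$ in the $1/V'(w_i)$ and in the derivatives of $V$, $A$ and the $h_k$ at the walls. They are computed by the recursion \eqref{loop}. The correlator is \emph{stable} if $n\ge1$ and $2g-2+n>0$. We take the $h_k$ to be holomorphic on $\Sigma$ unless stated otherwise.

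\begin{theorem}\label{t1}
Suppose that $\tI^{(0)}_{\alpha_i}(w_i)\ne0$ for all $i$. There is a connected submanifold
\[
\cP\subset\{(b,s,\bq)\}=\textstyle\prod_i\Sigma_i\times\CC^N\times(H\oplus zH),
\]
containing all points $(w,0,\bq)$, with the following properties.

a) If all $V'(\bq;w_i)\ne0$, then $(s,\bq)$ are local coordinates on $\cP$ at $(w,0,\bq)$, and each stable correlator converges near this point.

b) The stable correlators extend to single-valued meromorphic functions on $\cP$.
\end{theorem}

\subsection{The scaling limit}
For $\Lambda>0$ and $\xi\in\cH_+$ put $\xi_\Lambda:=[\Lambda^{-D}\xi]_+$. Recall that the stable descendant correlators at $t$ are defined through Givental's ancestor correlators by
\[
\langle\xi_1(\psi),\dots,\xi_n(\psi)\rangle_{g,n}(t)=
\langle[S\xi_1]_+(\overline\psi),\dots,[S\xi_n]_+(\overline\psi)\rangle_{g,n}(t).
\]

\begin{theorem}\label{t2}
Assume (L). For almost all $w\in\prod\Sigma_i$, and for all $\sigma\in\CC^N$ outside $N$ hyperplanes, the following holds. Put
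\[
s=\kappa\,\sigma\log\Lambda,\qquad \bq=(t-z)_\Lambda ,
\]
where $\kappa\neq0$ is small and $\Lambda$ is large depending on $\kappa$. Then there is a unique $b$ with $b/\Lambda$ close to $u(t)$ such that $(b,s,\bq)\in\cP$. At this point $(s,\bq)$ are local coordinates and the stable correlators are holomorphic. For all $\xi_1,\dots,\xi_n\in\cH_+$, $n\ge1$, $2g-2+n>0$, we have
\[
\lim_{\kappa\to0}\ \lim_{\Lambda\to\infty}
F_g\big[V((\xi_1)_\Lambda),\dots,V((\xi_n)_\Lambda)\big]
=\langle\xi_1(\psi),\dots,\xi_n(\psi)\rangle_{g,n}(t).
\]
In the same limit $b/\Lambda\to u(t)$.
\end{theorem}

By the string equation these correlators determine the total descendant potential up to a constant factor. If $M$ is the quantum cohomology of a projective manifold, they are its GW invariants \cite{Te}.

\begin{remark}
Condition (L) cannot be dropped. Suppose that $\theta=\theta_{\rm ss}$, that $\rho_l=0$ for $l>1$, and that (L) fails. Then $D\xi=0$ for some $\xi=az^k\ne0$ with $k\ge0$. The function $V(\xi_\Lambda)$ is locally constant, so all stable correlators containing it vanish. On the other hand $\langle a\psi^k,a',1,\dots,1\rangle_{0,k+3}=(a,a')$.

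Nevertheless, the ancestor invariants of every $M$ are limits of invariants covered by Theorem \ref{t2}. Indeed, a germ with distinct $u_i$ is specified by the skew matrix of $\theta$ in the basis $\{\Psi_i\}$ and by its eigenvector $1$ \cite{Du}. Replace $\theta$ by $c\theta$. The $R$-matrix is polynomial in $c$ in each order, and (L) holds for generic $c$.
\end{remark}

\subsection{Plane curves}
Let $X=\PP^2$ with hyperplane class $P$. Take $t=0$ and set the Novikov variable to $1$. For $j=0,1,2$, let $\Sigma_j$ be a sector around the ray $\arg x=-2\pi j/3$, with the corresponding branch of $\log x$. Then
\[
\alpha_j=(2\pi)^{-1/2}\,\Gamma(1+P)^3e^{2\pi\ii jP}
\]
by \cite[\S2.2]{Mi3}. Put $\ell(x)=3\log(4x)+2\pi\ii j$ on $\Sigma_j$. Modulo $P^3$ we have $\sqrt\pi\,\Gamma(1+P)^3/\Gamma(\frac12+3P)=4^{3P}e^{-2\pi^2P^2}$. Therefore
\[
V(P^az^k;x)=\frac{x^{k+a-1/2}}{\pi\sqrt2}\int_{\PP^2}
\frac{P^a\,e^{P\ell(x)-2\pi^2P^2}}{\prod_{m=0}^{k+a-1}(m+\frac12+3P)} .
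\]
With $\ell_1=\ell(x)$ and $\ell_2=\ell(y)$ the interaction is
\[
K=\frac{(x/y)^{\frac12}(4\pi^2-\ell_2^2)+2(y/x)^{\frac12}\ell_1(\ell_2-6)
+(y/x)^{\frac32}(4\pi^2+12\ell_1-\ell_1^2)}{4\pi^2(x-y)} .
\]
Finally, $(t-z)_\Lambda=-\Lambda^{-1/2}(z-3P\log\Lambda)$ and $(P^2)_\Lambda=\Lambda^{-3/2}P^2$. Theorem \ref{t2} gives the following.

\begin{corollary}
Let $n=3d-1+g$ with $d\ge1$ and $(g,d)\ne(0,1)$. The number of irreducible plane curves of degree $d$ and genus $g$ through $n$ general points is
\[
\Big(\frac{2\sqrt2}{3\pi}\Big)^n\lim_{\kappa\to0}\ \lim_{\Lambda\to\infty}
\Lambda^{-3n/2}\,F_g[x^{3/2},\dots,x^{3/2}]\qquad(n\text{ arguments}).
\]
\end{corollary}

\section{Periods}\label{sec:periods}

\subsection{The phase factors}
Formula \eqref{cal} gives
\begin{equation}\label{de}
\partial_x\tf_\alpha=-z^{-1}\tf_\alpha,\qquad x\partial_x\tf_\alpha=-D\tf_\alpha .
\end{equation}
The same equations hold for $f_\alpha$ with $D_t$ in place of $D$. In components they are the second structure connection
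\begin{equation}\label{ssc}
\partial_xI^{(n)}=I^{(n+1)},\qquad(x-E\bullet)I^{(n+1)}=(\theta-n-\tfrac12)I^{(n)} .
\end{equation}
We use the following standard consequences (see \cite{Mi3,CM}).
\begin{enumerate}
\item[(P1)] The periods converge for large $x$. For $k\gg0$ the $I^{(-k)}_\alpha$ form the full space of solutions of a Fuchsian system. Its finite singular points are the $u_i$, with exponents $k-\frac12,0,\dots,0$.
\item[(P2)] The \emph{intersection pairing} $(\alpha|\beta)=(I^{(0)}_\alpha,(x-E\bullet)I^{(0)}_\beta)$ is constant, and $(\alpha_i|\alpha_i)=2$. If $(\alpha|\alpha_i)=0$, then all periods of $\alpha$ are holomorphic at $u_i$.
\end{enumerate}
Put
\[
K^t_{\alpha\beta}(x,y)=\frac{(I^{(0)}_\alpha(t,x),(y-E\bullet)I^{(0)}_\beta(t,y))}{x-y}.
\]

\begin{lemma}\label{le:K}
a) $K_{\alpha\beta}(x,y)$ equals $V'_\alpha(\tf_\beta(y)_-;x)$ for $|x|>|y|$, and $-V'_\alpha(\tf_\beta(y)_+;x)$ for $|x|<|y|$.

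b) The expansion of $K^t_{\alpha\beta}$ at $x=\infty$ is $V'_\alpha(S^{-1}f_\beta(y)_-;x)$.

c) The residue of $K_{\alpha\beta}$ at $x=y$ is $(\alpha|\beta)$. The form $K_{\alpha\beta}(x,y)dx+K_{\beta\alpha}(y,x)dy$ is closed, and for $|x|>|y|$ it is $d\,\Omega(\tf_\alpha(x)_+,\tf_\beta(y)_-)$.
\end{lemma}

\begin{proof}
Write $f=\tf_\alpha(x)$ and $g=\tf_\beta(y)$. By \eqref{de}, $yg=zDg$. Both $z$ and $D$ are skew for $\Omega$, so
\[
(x-y)\,\partial_x\Omega(\pi_0f,g)=-\Omega(\pi_0Df,g)+\Omega(\pi_0z^{-1}f,zDg)=\Omega(Cf,g).
\]
The series $\partial_x\Omega(\pi_0f,g)=V'_\alpha(g_-;x)$ is in descending powers of $x$. Hence it is the expansion of $K_{\alpha\beta}$ for $|x|>|y|$. Replacing each $\pi_k$ by $\pi_k-1$ leaves $C$ unchanged and gives the other expansion. This proves a) and the statement about the 1-form.

The same computation with $D_t$ proves b), because $D_t\pi_1-\pi_0D_t$ sends $\sum f_kz^k$ to $(\theta-\frac12)f_0$.

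The bilinear expression $\Omega((Sf)_+,Sg)-\Omega(f_+,g)$ vanishes when $f$ or $g$ lies in $\cH_-$. It is therefore a formal series in descending powers of both $x$ and $y$, and it can be restricted to $x=y$. Thus $(x-y)(K^t_{\alpha\beta}-K_{\alpha\beta})$ vanishes on the diagonal, which gives the residue.
\end{proof}

In particular $\tI^{(0)}_{\alpha_i}\not\equiv0$, since otherwise $K_{\alpha_i\alpha_i}=0$. So Theorem \ref{t1} applies to almost all $w$.

\begin{lemma}\label{le:L}
Assume (L). If $V'_\alpha(\xi;x)=0$ for all $\alpha$ and $x$, then $\xi\in\cH_-$.
\end{lemma}

\begin{proof}
By \eqref{cal},
\begin{equation}\label{Vp}
V'_\alpha(\xi;x)=\big(\alpha,[x^{D-1}\Gamma(D)^{-1}\xi]_{z=1}\big).
\end{equation}
We may assume that $0\ne\xi\in\cH^\mu$. Evaluation at $z=1$ is injective on $\cH^\mu$, so $\Gamma(D)^{-1}\xi=0$. This forces $\mu\in\ZZ_{\le0}$ and $\xi\in\operatorname{Ker}(D-\mu)=z^\mu\operatorname{Ker}D\subset\cH_-$.
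\end{proof}

\subsection{The local Eynard--Orantin recursion}
An \emph{odd germ} at a point $a$ is $(x-a)^{1/2}$ times a meromorphic germ. Its \emph{principal part} consists of the terms more singular than $(x-a)^{-1/2}$. The germ is \emph{mild} if this part is zero.

Suppose that we are given finitely many points $a$, a non-zero mild germ $Y$ at each of them, and a symmetric germ $B(x,y)$ at each pair $(a,a')$. We require that
\[
B(x,y)-\delta_{aa'}\frac{x+y-2a}{(x-y)^2\sqrt{(x-a)(y-a)}}
\]
be mild in both variables. Put $B_x=B(x,\cdot)$. For collections $j_k$ of mild germs and in the stable range, define
\begin{equation}\label{TR}
\cT_g(j_0,j_J)=-\frac14\sum_a\res_{x=a}\frac{\int_a^xj_0}{Y(x)}\,Q(x)\,dx,
\end{equation}
\[
Q(x)=\cT_{g-1}(B_x,B_x,j_J)+\sum_{\substack{g'+g''=g\\J'\sqcup J''=J}}
\cT_{g'}(B_x,j_{J'})\,\cT_{g''}(B_x,j_{J''}).
\]
The unstable terms are $\cT_0(B_x)=0$, $\cT_0(B_x,j)=j(x)$, and
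\[
\cT_0(B_x,B_x)=\lim_{y\to x}\big(B(x,y)-2(x-y)^{-2}\big).
\]

Below, $Y$ vanishes to order at most $\frac12$ at each $a$. Then $\cT_g$ is a universal polynomial in finitely many Laurent coefficients of $1/Y$, $B$ and the $j_k$. It does not change if we rescale the coordinate at some $a$ and treat $Y\,dx$, $j_k\,dx$ and $B\,dx\,dy$ as forms.

\begin{proposition}[\cite{Mi1}; see also \cite{DOSS}]\label{prop:anc}
Take for the points $a$ the $u_i$, and put
\[
Y=-(I^{(-1)}_{\alpha_i},1),\qquad B=\partial_yK^t_{\alpha_i\alpha_l},\qquad
j_c=\sum_k(I^{(-k)}_{\alpha_i},c_k)\quad(c\in\cH_+).
\]
Then $\cT_g(j_{c_1},\dots,j_{c_n})$ is the ancestor correlator $\langle c_1(\overline\psi),\dots,c_n(\overline\psi)\rangle_{g,n}(t)$.
\end{proposition}

This is Theorem 1.1 of \cite{Mi1} written as a recursion; as noted there, the proof applies to every semi-simple Frobenius manifold. The propagator of \cite{Mi1} equals $B$ by the computation in Lemma \ref{le:K}. For $N=1$, formula \eqref{TR} gives $\langle\tau_0^3\rangle=1$ and $\langle\tau_1\rangle=\frac1{24}$.

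\section{The genus expansion}\label{sec:genus}

\subsection{The linear problem}
For $b\in\prod\Sigma_i$ consider the cuts $[w_i,b_i]$. On $\Sigma_i$ put $r(x)=\sqrt{(x-w_i)(x-b_i)}$, with the branch $r\sim x$. A function is \emph{odd} if it has the form $m/r^{2k+1}$ with $m$ holomorphic near the cuts. It is \emph{mild} if we can take $k=0$. Put
\[
\langle\omega,h\rangle=\frac1{4\pi\ii}\oint\omega h\,dx,\qquad
(\cA\omega)(x)=\langle\omega,A(x,\cdot)\rangle ,
\]
where the contour surrounds all the cuts. Let $1_i$ be the characteristic function of $\Sigma_i$. We will study the equation
\begin{equation}\label{E}
\omega(x)=h'(x)+\langle\omega,K(x,\cdot)\rangle,\qquad\langle\omega,1_i\rangle=s_i ,
\end{equation}
in which $x$ lies outside the contour. We call $h$ the \emph{source} and the $s_i$ the \emph{charges}.

Write $\omega=\omega_++\omega_-$ for the Cauchy decomposition near each cut. Thus $\omega_+$ is holomorphic across the cut, while $\omega_-$ is holomorphic off the cut and vanishes at $\infty$. Then \eqref{E} says that
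\begin{equation}\label{E2}
\omega_+=(h+\cA\omega)',\qquad\omega_-=2s_i/x+O(x^{-2}).
\end{equation}
For $\omega=m/r$ this is equivalent to
\[
(1-T_b)m=(rh')_++2s_i,\qquad T_bm:=\big(r\,(\cA(m/r))'\big)_+ .
\]

The functions $T_bm$ are holomorphic on all of $\Sigma$. So $T_b$ is a compact operator on the space of bounded holomorphic functions on a relatively compact neighborhood of the cuts. It depends holomorphically on $b$. At $b=w$ the function $T_wm$ vanishes at the walls and depends only on the values $m(w_i)$, so $T_w^2=0$. By the analytic Fredholm theorem, $(1-T_b)^{-1}$ is meromorphic on $\prod\Sigma_i$ and holomorphic at $w$.

Suppose that $1-T_b$ is invertible. Let $j_h$ be the mild solution of \eqref{E} with source $h$ and zero charges. Let $B(x,\cdot)$ be the solution with source $K_x:=K(x,\cdot)$ and zero charges. It can be described as follows. Put
\[
B^0(x,y)=\delta_{il}\,\frac{(x-w_i)(y-b_i)+(y-w_i)(x-b_i)}{(x-y)^2\,r(x)r(y)}\quad\text{on }\Sigma_i\times\Sigma_l ,
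\]
and let $g_x=\cA B^0(x,\cdot)$, computed with a contour that also surrounds $x$. With this contour, $B^0(x,\cdot)+j_{g_x}$ satisfies \eqref{E2} with zero source and zero charges. Moving the contour across $x$ produces the source $K_x$. Hence
\[
B(x,\cdot)=B^0(x,\cdot)+j_{g_x}.
\]
In particular, $r(x)r(y)(B-B^0)$ is holomorphic on $\Sigma\times\Sigma$ and meromorphic in $b$.

Let us expand $B(x,y)$ in $x$ at an end point $a$ of a cut. We obtain the following fact.
\begin{enumerate}
\item[(B)] The coefficient of $(x-a)^{k-1/2}$ is an odd solution of \eqref{E} with zero source and zero charges. Its principal part is $(2k+1)(y-a)^{-k-3/2}$ at $a$, and zero at the other end points.
\end{enumerate}

\begin{lemma}\label{le:bil}
If $W$ is an odd solution of \eqref{E} with zero source and zero charges, then
\[
\langle W,h\rangle=\frac12\sum_a\res_{x=a}\Big(\int_a^xj_h\Big)W\,dx ,
\]
where $a$ runs over the $2N$ end points.
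\end{lemma}

\begin{proof}
Since $j=j_h$ has zero charges, it has an odd primitive $\Phi$. The sum of the residues is $\frac1{2\pi\ii}\oint\Phi W\,dx$. By \eqref{E2}, $\Phi_+=h+\cA j$ up to constants, and $W_+=(\cA W)'$. Integrating $\Phi_-W_+$ by parts we get
\[
\frac1{2\pi\ii}\oint\Phi W\,dx=2\langle W,h+\cA j\rangle-2\langle j,\cA W\rangle .
\]
The terms with $\cA$ cancel because $A$ is symmetric.
\end{proof}

\subsection{The loop equations}
In this subsection the test functions $h_k$ need only be holomorphic near the walls. Put
\[
Y(x)=W_0(x;\emptyset)=V'(x)+F_0[K_x],\qquad W_0(x;h)=h'(x)+F_0[K_x,h],
\]
and $W_g(x;h_J)=F_g[K_x,h_J]$ in all other cases. With $\oint$ taken around the walls, we have $F_g[h,h_J]=\langle W_g(\cdot\,;h_J),h\rangle$. Hence each $W_g$ satisfies \eqref{E} coefficientwise. The charges are $s$ for $Y$ and zero for the others.

Put $U(x)=V(x)+\epsilon\sum_bA(x,x_b)$. For $x\in\Sigma_i$ put $G(x)=\sum_a(x-x_a)^{-1}$, summed over the $i$-th group of variables. Let us integrate by parts in \eqref{Z} along the vector field $\sum_a\frac{x_a-w_i}{x-x_a}\partial_{x_a}$. It vanishes at the wall, and the other boundary terms are exponentially small. We get that the expectation of
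\[
(x-w_i)\Big(G(x)^2+\frac1\epsilon\sum_a\frac{(x_a-w_i)\,U'(x_a)}{(x-w_i)(x-x_a)}\Big)
\]
is zero to all orders. Therefore the expectation of $(x-w_i)(U'+2\epsilon G)^2$ has no pole at $w_i$. Note that $U'+2\epsilon G=V'+\epsilon\sum_bK_x(x_b)$. Expanding in genus and differentiating with respect to $V$, we find that
\begin{equation}\label{loop}
\Big[(x-w_i)\Big(F_{g-1}[K_x,K_x,h_J]+\sum_{\substack{g'+g''=g\\J'\sqcup J''=J}}
W_{g'}(x;h_{J'})W_{g''}(x;h_{J''})\Big)\Big]_-=0 .
\end{equation}

\begin{lemma}\label{le:conv}
Equations \eqref{loop} determine the correlators recursively. Each correlator converges for small $s$, locally uniformly in $\bq$.
\end{lemma}

\begin{proof}
Take small circles around the walls, with no zeros of $V'$ on or inside them. We work in the Banach algebra of absolutely convergent Laurent series on these circles. By \eqref{E2}, each $W$ is an affine function of its charges and of $\upsilon:=[(x-w_i)W]_-$.

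For $Y$ the equation is $[(x-w_i)Y^2]_-=0$. Its linearization at $s=0$, $\upsilon=0$ is $\upsilon\mapsto2[V'\upsilon]_-$. This has the inverse $\upsilon\mapsto\frac12[\upsilon/V']_-$. So the formal solution is unique, and it converges by the implicit function theorem.

For the other $W$ the equation is
\begin{equation}\label{lin}
[(x-w_i)(2YW+Q)]_-=0 ,
\end{equation}
where $Q$ involves only correlators with smaller $2g-2+n$. It is linear in $\upsilon$, with the same operator at $s=0$. We now argue by induction on $2g-2+n$. The claim is that for every small radius, the series with $h_k=(x_k-\cdot)^{-1}$ converge for small $s$, uniformly for $x_k$ outside the circles of that radius. The inductive step follows by solving \eqref{lin} on the circles of half the radius. General $h_k$ are handled by the Cauchy formula.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
For small $s$ the function $(x-w_i)Y^2$ is holomorphic in a disc around $w_i$ and close to $(x-w_i)V'^2$. It has a single zero $b_i(s,\bq)$. Hence
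\[
Y=Y_1\sqrt{(x-b_i)/(x-w_i)}
\]
with $Y_1$ holomorphic and non-vanishing in the disc. Computing the charge gives $s_i=-(b_i-w_i)(V'(w_i)/4+o(1))$. Thus $Y$ is the mild solution $m/r$ of \eqref{E} with source $V$ and charges $s$, and it satisfies
\begin{equation}\label{edge}
m(b_i)=0,\qquad1\le i\le N .
\end{equation}

Suppose that all $s_i\ne0$. By \eqref{lin} with $Q=0$, the function $W_0(\cdot\,;h)$ is mild, so it equals $j_h$. In particular $B(x,y)=\partial_yK(x,y)+F_0[K_x,K_y]$. So $B$ is symmetric for $b$ near $w$, and hence for all $b$. We claim that in the stable range
\begin{equation}\label{FT}
F_g[h_1,\dots,h_n]=\cT_g(j_{h_1},\dots,j_{h_n}),
\end{equation}
where the recursion runs over the $2N$ end points.

By induction, the function $Q$ in \eqref{lin} is the function $Q$ in \eqref{TR}. The only exception is $(g,n)=(1,1)$, where they differ by a holomorphic function which does not contribute to \eqref{TR}. So $Q$ is meromorphic in the disc, with poles only at the end points. By \eqref{lin},
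\[
W=-\frac{Q}{2Y}+\frac{\text{holomorphic}}{(x-w_i)Y}
\]
is odd. The second term is mild, so it does not contribute to the residues in Lemma \ref{le:bil}. That lemma now gives \eqref{FT}.

Equations \eqref{edge} are linear in $(s,\bq)$. Let $\cP$ be the set of their solutions over those $b$ for which $1-T_b$ is invertible and the $N$ equations are independent. At $b=w$ they read $s=0$. Hence $\cP$ is a vector bundle over a connected dense open subset of $\prod\Sigma_i$ which contains $w$. The map $(s,\bq)\mapsto(b(s,\bq),s,\bq)$ is a local section of the projection of $\cP$ to a space of the same dimension. Together with Lemma \ref{le:conv}, this proves a).

On $\cP$ the right side of \eqref{FT} is holomorphic wherever $b_i\ne w_i$ and $Y_1(w_i)Y_1(b_i)\ne0$ for all $i$. It has poles of finite order elsewhere. These conditions hold at the points considered above, and such points exist because $\tI^{(0)}_{\alpha_i}(w_i)\ne0$. This proves b). \qed

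\section{The outer and the inner problem}\label{sec:fields}

From now on we assume (L). Suppose that we are given a cut in each sector. It may start at $0$ or end at $\infty$. A \emph{field} is a holomorphic section $\phi$ of $\VV^*\otimes\cO$ off the cuts, with the following behavior in $\Sigma_i$.
\begin{enumerate}
\item[(i)] If $(\alpha|\alpha_i)=0$, then $\phi_\alpha$ extends holomorphically across the cut and its end points.
\item[(ii)] The component $\phi_{\alpha_i}$ extends across the cut with a change of sign, and it is an odd germ at the end points lying in $\Sigma_i$.
\end{enumerate}
In other words, $\phi$ takes values in the local system obtained by regluing $\VV^*$ along the cuts by the reflections in the $\alpha_i$. We may therefore move the cuts inside the sectors. The principal parts of $\phi$ are those of the $\phi_{\alpha_i}$.

If no cut reaches $0$, then near $0$ a field is uniquely a sum of sections $\phi^\mu$, each equal to $x^{\mu-1}$ times a polynomial in $\log x$. The same holds near $\infty$. We write
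\[
\phi\in L_0\ \text{ if all }\phi^\mu\in V'(\cH^\mu\cap\cH_+)\text{ at }0,\qquad
\phi\in L_\infty\ \text{ if all }\phi^\mu\in V'(\cH^\mu\cap\cH_-)\text{ at }\infty .
\]
Both are closed linear conditions, and both imply moderate growth.

Let $\fh\subset\VV^*$ be the image of $\VV$ under the intersection pairing. It is the annihilator of the radical. It is preserved by the reflections and carries a non-degenerate pairing, which we also denote by $(\ |\ )$.

\subsection{The outer problem}
Let $t'$ vary in a small closed ball $\cU$ around $t$. An \emph{outer field} is a field for the cuts $[0,u_i(t')]$. By (P1) and (P2), the reglued local system is the local system of periods at $t'$. It is therefore trivial near $0$; let $\VV_0$ be its stalk there. Let $\beta_i\in\VV_0$ be the value of $\alpha_i$ on the right bank of the $i$-th cut, oriented away from $0$. For $c\in\cH$ we have the outer field
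\[
\phi^{c}_\alpha=\sum_k(I^{(-k)}_\alpha(t',x),c_k)=V'_\alpha(S(t')^{-1}c;x).
\]

\begin{lemma}\label{le:out}
a) Every outer field which is holomorphic at $0$ and has moderate growth at $\infty$ equals $\phi^c$ for a unique $c\in\cH$.

b) Given $\xi\in\cH_+$ and principal parts $\varpi$ at the $u_i$, there is a unique outer field $\phi^{\rm out}\in V'(\xi)+L_\infty$ which is holomorphic at $0$ and has these principal parts. If $\varpi=0$, it is $\phi^c$ with $c=[S(t')\xi]_+$.

c) The $\beta_i$ form a basis of $\VV_0$.

d) If $\gamma$ is in the radical, then all $\tI^{(n)}_\gamma$ are polynomials in $x$.
\end{lemma}

\begin{proof}
By \eqref{refl}, the leading term of $(I^{(-k)}_{\alpha_i},c_k)$ at $u_i$ is a non-zero multiple of $(\Psi_i,c_k)(x-u_i)^{k-1/2}$. The $\Psi_i$ form a basis. So the map from $c$ to the odd germs $\phi^c_{\alpha_i}$ is triangular with invertible diagonal blocks. In particular it is injective, and $c_-$ corresponds bijectively to the principal parts.

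a) Take $k\gg0$. After subtracting some $\phi^c$, we may assume that $\phi_{\alpha_i}=O((x-u_i)^{k-1/2})$ for all $i$. By (P1), $\phi_\alpha=(I^{(-k)}_\alpha,v(x))$ for a single-valued function $v$ which is holomorphic at the $u_i$. So $v$ is a polynomial. By \eqref{ssc}, the fields $\phi^c$ are stable under multiplication by $x$.

b) By Lemma \ref{le:L}, we have $\phi^c\in V'(\xi)+L_\infty$ if and only if $[S^{-1}c]_+=\xi$. This is equivalent to $c_+=[S\xi]_+$.

c) A functional which kills all $\beta_i$ is invariant under the monodromy. It defines a flat field whose $\alpha_i$-components vanish. By a) and the injectivity above, it is zero.

d) By (P2) the periods of $\gamma$ are entire. So they are polynomials, and they vanish for $n\gg0$. It remains to use $\tf_\gamma=S^{-1}f_\gamma$.
\end{proof}

We identify $\VV_0^*$ with $\CC^N$ by evaluation on the $\beta_i$, and we write $\fh\subset\CC^N$ for the corresponding subspace. Part d) has the following consequence.
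\begin{enumerate}
\item[(R)] If a field lies in $L_0$ and $\gamma$ is in the radical, then $\phi_\gamma$ is single-valued and holomorphic, also at $0$.
\end{enumerate}

\subsection{The inner problem}
An \emph{inner field} is a field for the cuts $[1,\infty)\,w_i$ which lies in $L_0$. For $|x|>\max|w_i|$ the reglued local system is the trivial one with stalk $\VV_0^*$. There we can write
\begin{equation}\label{laurent}
\phi=\phi_{\rm reg}+p/x+\phi_{\rm pol},
\end{equation}
where $\phi_{\rm reg}$ contains the powers $x^k$ with $k\ge0$, and $\phi_{\rm pol}$ those with $k\le-2$. By (R), both $p$ and $\phi_{\rm pol}$ take values in $\fh$.

Fix $R>2\max|w_i|$, and let $x_i$ be the point of the $i$-th cut with $|x_i|=R$. Put
\[
\tau(\phi)_i=\int_{w_i}^{x_i}\phi_{\beta_i}\,dx+\int_{x_i}^\infty(\phi_{\rm pol})_{\beta_i}\,dx .
\]
The first integral runs along the right bank. If it diverges at $w_i$, it is understood as half of a loop integral. We introduce the spaces
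\begin{align*}
\cZ&=\{\text{mild inner fields on }\CC^*\text{ with }\phi_{\rm reg}=0\},\\
\cZ_0&=\{\phi\in\cZ: p=0\},\qquad
\cZ_{00}=\{\phi\in\cZ_0:\tau(\phi)\in\fh\}.
\end{align*}
By (R) and Liouville's theorem, the fields in $\cZ$ take values in $\fh$. Let $e_i(\phi)$ be the coefficient of $(x-w_i)^{-1/2}$ in $\phi_{\alpha_i}$.

\begin{lemma}\label{le:iso}
Let $\Phi_1,\Phi_2$ be sections of $\fh\otimes\cO$ on a punctured disc around $0$ such that $\Phi_1',\Phi_2'\in L_0$. Then $\res_{x=0}(\Phi_1|\Phi_2')\,dx=0$.
\end{lemma}

\begin{proof}
By homogeneity we may assume that both sections have finite expansions. Write $\Phi_k=(\,\cdot\,|a_k)$, where $a_k$ is a section of $\VV\otimes\cO$ with a finite expansion. For any such section $a$ put
\[
\iota(a)=\res_{y=0}\tf_{a(y)}(y)\,dy\in\cH .
\]
Integrate $K_{\alpha,a(y)}(x,y)$ over a circle $|y|<|x|$ and over a circle $|y|>|x|$. By Lemma \ref{le:K} a) and c), comparing the results gives $V'(\iota(a))=(\,\cdot\,|a)$. Integration by parts gives
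\[
\Omega(\iota(a'),\xi)=-\res_{x=0}V'_{a(x)}(\xi;x)\,dx,\qquad\xi\in\cH .
\]

Now $\Phi_k'=V'(\eta_k)$ with $\eta_k\in\cH_+$. So $\iota(a_k')=\eta_k+\zeta_k$ with $V'(\zeta_k)=0$. By Lemma \ref{le:L}, $\zeta_k\in\cH_-$. Since $\cH_\pm$ are isotropic,
\[
\res(\Phi_1|\Phi_2')\,dx=-\Omega(\iota(a_1'),\eta_2)=-\Omega(\zeta_1,\eta_2)=\Omega(\iota(a_2'),\zeta_1).
\]
The last expression is zero because $V'(\zeta_1)=0$.
\end{proof}

\begin{proposition}\label{prop:in}
For almost all $w$ the following statements hold.

a) Let $\mathcal Y$ be $\cZ$ or $\cZ_0$. If $e_i$ vanishes on $\mathcal Y$, then $\phi_{\alpha_i}=0$ on $\Sigma_i$ for all $\phi\in\mathcal Y$.

b) $\cZ_{00}=0$.
\end{proposition}

\begin{proof}
Consider the mild fields with a fixed bound on the growth at $0$ and with $\phi_{\rm reg}=0$. They are the sections of a vector bundle on $\PP^1$ which depends holomorphically on $w$. Our three spaces are cut out of its finite-dimensional space of sections by linear conditions holomorphic in $w$. By Grauert's theorem \cite{GR}, they form holomorphic vector bundles over a connected open set of full measure. Let $\mathcal Y$ be any of the three.

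If $e_i$ is not identically zero on the bundle $\mathcal Y$, then it is non-zero on almost every fiber. Suppose that it is identically zero. Let $\phi(w)$ be a local section of $\mathcal Y$. Then $\partial_{w_i}\phi$ is mild, and it satisfies the same linear conditions as $\phi$. So it is again a section of $\mathcal Y$. If $\phi_{\alpha_i}\neq0$ on $\Sigma_i$, this operation lowers its generic order at $w_i$ by $1$. Repeating it, we get a section with $e_i\ne0$, which is a contradiction. This proves a), and the same statement for $\cZ_{00}$.

Now let $\phi(w)$ be a local section of $\cZ_{00}$. Consider its primitive
\[
\Phi=\tau(\phi)+\int_\infty^x\phi\,dx ,
\]
which takes values in $\fh$. The constant is chosen so that $\Phi_{\beta_i}(w_i)=0$ when we integrate along the $i$-th cut. Hence $\Phi$ has the monodromy of a field around each of the $N$ loops which start at $\infty$, follow a cut, and go around $w_i$. These loops generate $\pi_1(\PP^1\setminus\{0,w_1,\dots,w_N\})$. So $\Phi$ is a single-valued section of the reglued local system, and so is $\partial_{w_i}\Phi$.

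Therefore $(\Phi|\partial_{w_i}\phi)\,dx$ is a rational 1-form. It is holomorphic at $\infty$ and at $w_l$ for $l\ne i$. Its residue at $0$ vanishes by Lemma \ref{le:iso}. Near $w_i$ we have
\[
\Phi_{\alpha_i}=2e_i(\phi)(x-w_i)^{1/2}+\cdots,\qquad
\partial_{w_i}\phi_{\alpha_i}=\tfrac12e_i(\phi)(x-w_i)^{-3/2}+\cdots .
\]
Since $(\alpha_i|\alpha_i)=2$, the residue at $w_i$ is $e_i(\phi)^2/2$. The residue theorem gives $e_i(\phi)=0$.

This holds for all $i$ and all sections. By the first part of the proof, all $\phi_{\beta_i}$ vanish near $\infty$. By Lemma \ref{le:out} c), $\phi=0$.
\end{proof}

We fix such a $w$ for the rest of the paper, and we put $\|\phi\|=\max_{|x|=R}|\phi|$. Inner fields on a disc, with principal parts of bounded order, are holomorphic sections of a fixed trivial vector bundle on that disc. So $\|\phi\|$ controls $\phi$ on $|x|\le R$, including its Laurent coefficients at the walls. Montel's theorem gives the following.
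\begin{enumerate}
\item[(C)] Consider a sequence of such fields on $|x|\le2R$. Suppose that $\|\phi\|$ is bounded and that $\phi_{\rm reg}\to0$ on $|x|\le 2R$. Then a subsequence converges on $|x|\le R$. If the principal parts tend to $0$, the limit lies in $\cZ$.
\end{enumerate}
For mild inner fields on $|x|\le2R$ we deduce that
\begin{equation}\label{dist}
\operatorname{dist}(\phi,\cZ_0)=O\big(|p|+\max_{|x|=2R}|\phi_{\rm reg}|\big).
\end{equation}
Otherwise, subtract the nearest element of $\cZ_0$, normalize, and apply (C). The limit would lie in $\cZ_0$ and be at distance $1$ from it.

\section{The scaling limit}\label{sec:limit}

\subsection{An a priori estimate}
Let $b=\Lambda u(t')$ with $t'\in\cU$. Fix $\varrho>0$ such that $4\varrho<|u_i|$ on $\cU$. We move the $i$-th cut so that it follows the ray through $w_i$ up to $|x|=4\varrho\Lambda$. We use the coordinate $x$ near the walls and $\lambda=x/\Lambda$ near the $b_i$.

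Let $\omega$ be an odd solution of \eqref{E} with source $V(\xi_\Lambda)$ and charges $s$. Let $\varpi_{\rm in}$ and $\varpi_{\rm out}$ be the principal parts of $\omega\,dx$ at the walls and at the $b_i$, written in these coordinates. We assume that $\xi$, $\varpi_{\rm in}$ and $\varpi_{\rm out}$ lie in fixed finite-dimensional spaces. Put $d=|\xi|+|\varpi_{\rm out}|$. All estimates below are uniform in $t'$.

Define
\[
\phi_\alpha(x)=V'_\alpha(\xi_\Lambda;x)+\frac1{4\pi\ii}\sum_l\oint K_{\alpha\alpha_l}(x,y)\,\omega(y)\,dy ,
\]
where the $l$-th contour surrounds the $l$-th cut. By \eqref{E} we have $\phi_{\alpha_i}=\omega$ on $\Sigma_i$. By Lemma \ref{le:K}, $\phi$ is a field, it lies in $L_0$, and it lies in $V'(\xi_\Lambda)+L_\infty$. For $|x|<4\varrho\Lambda$ it is an inner field, with the decomposition \eqref{laurent}.

Away from $0$, the function $\check\phi(\lambda)=\Lambda\phi(\Lambda\lambda)$ is an outer field. By \eqref{Vp}, this rescaling acts on $V'(\eta)$ by $\eta\mapsto\Lambda^D\eta$. Since $D$ preserves $\cH_-$, we have $\Lambda^D\xi_\Lambda\in\xi+\cH_-$. Hence $\check\phi\in V'(\xi)+L_\infty$. Let $\phi^{\rm out}$ be the field of Lemma \ref{le:out} b) for $(\xi,\varpi_{\rm out})$. Fix a linear map $\gamma:\fh\to\VV_0$ such that $(\,\cdot\,|\gamma(p))=p$.

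\begin{lemma}\label{le:match}
We have
\begin{align}
\check\phi(\lambda)&=\phi^{\rm out}(\lambda)+K^{t'}_{\,\cdot\,,\gamma(p)}(\lambda,0)+O(\|\phi\|/\Lambda),\qquad|\lambda|\ge2\varrho,\label{m1}\\
\phi_{\rm reg}(x)&=O\big((d+\|\phi\|)/\Lambda\big),\qquad|x|\le2\varrho\Lambda,\label{m2}\\
2\pi\ii\,s&=p\log\Lambda+\tau(\phi)+O\big(d+|p|+\|\phi\|/\Lambda\big).\label{m3}
\end{align}
The estimate \eqref{m1} is locally uniform in $\lambda$ and includes the Laurent coefficients at the $u_i$.
\end{lemma}

\begin{proof}
The polar part of $\check\phi$ at $0$ is $\nu(\lambda)=p/\lambda+\Lambda\phi_{\rm pol}(\Lambda\lambda)$. It takes values in $\fh$. Consider
\[
\frac1{2\pi\ii}\oint_{|y|=\varrho}K^{t'}_{\,\cdot\,,\gamma(\nu(y))}(\lambda,y)\,dy,\qquad|\lambda|>\varrho .
\]
This is a mild outer field, and it lies in $L_\infty$ by Lemma \ref{le:K} b). Its polar part at $0$ is $\nu$. So its difference with $\check\phi$ is holomorphic at $0$, and by Lemma \ref{le:out} b) this difference is $\phi^{\rm out}$. On $|y|=\varrho$ we have $\nu=p/y+O(\|\phi\|/\Lambda)$. This proves \eqref{m1}.

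Since $|p|=O(\|\phi\|)$, the Cauchy formula on $|\lambda|=3\varrho$ gives \eqref{m2}.

Finally, $2\pi\ii\,s_i$ is the integral of $\phi_{\beta_i}$ from $w_i$ to $b_i$ along the right bank. Split the path at $|x|=R$ and at $|x|=2\varrho\Lambda$. The last piece is estimated by \eqref{m1}. On the middle piece we integrate \eqref{laurent} term by term. Here \eqref{m1} shows, more precisely, that $\Lambda\phi_{\rm reg}=O(d+|p|+\|\phi\|/\Lambda)$. This gives \eqref{m3}.
\end{proof}

\begin{proposition}\label{prop:est}
For large $\Lambda$ the operator $1-T_b$ is invertible, and
\[
\|\phi\|+|p|\log\Lambda=O(d+|\varpi_{\rm in}|+|s|).
\]
\end{proposition}

\begin{proof}
If the estimate fails, there is a sequence with $\Lambda\to\infty$ along which the left side equals $1$, while $d$, $\varpi_{\rm in}$ and $s$ tend to $0$. Then $p\to0$. By \eqref{m2} and (C), we may assume that $\phi\to\chi\in\cZ_0$ and $p\log\Lambda\to p_*\in\fh$. By \eqref{m3}, $p_*+\tau(\chi)=0$. So $\chi\in\cZ_{00}=0$, and then $p_*=0$. This contradicts the normalization.

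The estimate shows that $1-T_b$ is injective. Since $T_b$ is compact, $1-T_b$ is invertible.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
Let $\cI$ be the set of those $i$ for which $e_i$ is non-zero on $\cZ_0$. By Proposition \ref{prop:in} a), if $i\notin\cI$ then $\chi_{\alpha_i}=0$ on $\Sigma_i$ for all $\chi\in\cZ_0$. If the intersection pairing is non-degenerate, then $\cZ_0=\cZ_{00}=0$ and $\cI$ is empty.

\medskip
\emph{Step 1: solutions with zero charges.} Fix $\xi$, $\varpi_{\rm in}$ and $\varpi_{\rm out}$, and let $s=0$. By Proposition \ref{prop:est}, $\|\phi\|$ is bounded and $p\to0$. By \eqref{m1}, $\check\phi\to\phi^{\rm out}$. If $\varpi_{\rm in}=0$, then by (C) all limit points of $\phi$ on $|x|\le R$ lie in $\cZ_0$.

We apply this to $j_{V(\xi_\Lambda)}$ and to the solutions described in (B). The coefficients of $\partial_yK^{t'}$ at $y=u_l$ are outer fields in $L_\infty$, holomorphic at $0$, with the principal parts described in (B). So they are the corresponding fields $\phi^{\rm out}$. We obtain the following statements.
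\begin{enumerate}
\item[(a)] At the points $u_i$, the function $j_{V(\xi_\Lambda)}$ tends to $\phi^c_{\alpha_i}$ with $c=[S(t')\xi]_+$, and $B$ tends to $\partial_yK^{t'}$.
\item[(b)] The Laurent coefficients of $j_{V(\xi_\Lambda)}$ and of $B$ at all end points are bounded.
\item[(c)] At a wall $w_i$ with $i\notin\cI$, the function $j_{V(\xi_\Lambda)}$ tends to $0$. So does $B$, if its other argument is near some $u_l$.
\end{enumerate}

\medskip
\emph{Step 2: solutions with given charges.} Let $\omega^\sigma$ be the mild solution with zero source and charges $\sigma$, and let $\phi$ be its field. As above, $(\phi,p\log\Lambda)$ is bounded. Each limit point $(\chi,p_*)$ lies in $\cZ_0\oplus\fh$ and satisfies
\[
\tau(\chi)+p_*=2\pi\ii\,\sigma .
\]
So the map $(\chi,p_*)\mapsto\tau(\chi)+p_*$ is onto $\CC^N$. It is injective because $\cZ_{00}=0$. Hence the limit exists and is independent of $t'$, and $\sigma\mapsto(\chi(\sigma),p_*(\sigma))$ is a linear isomorphism onto $\cZ_0\oplus\fh$. By \eqref{m1},
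\begin{equation}\label{outer}
\check\phi\,\log\Lambda\to K^{t'}_{\,\cdot\,,\gamma(p_*)}(\lambda,0).
\end{equation}

By \eqref{dist} and \eqref{m2}, $\phi\log\Lambda$ is the sum of an element of $\cZ_0$ and a bounded field $\psi_\Lambda$. The limit points of $\psi_\Lambda$ lie in $\cZ$ and have $p=p_*$. In particular, $p$ induces an isomorphism $\cZ/\cZ_0\cong\fh$.

For $i\notin\cI$ the functional $e_i$ descends to $\fh$, and it is non-zero there. Otherwise Proposition \ref{prop:in} a) would give $p(\beta_i)=0$ for all $p\in\fh$, which contradicts $(\beta_i|\beta_i)=2$. We now require that
\[
e_i(\chi(\sigma))\ne0\quad(i\in\cI),\qquad e_i(p_*(\sigma))\ne0\quad(i\notin\cI).
\]
These conditions exclude $N$ hyperplanes.

\medskip
\emph{Step 3: the end points.} For the values of $s$ and $\bq$ in the theorem, the mild solution with source $V(\bq)$ and charges $s$ is
\[
Y=j_{V((t-z)_\Lambda)}+\kappa\log\Lambda\cdot\omega^\sigma .
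\]
Note that $[S(t')(t-z)]_+=t-t'-z$. By (a) and \eqref{outer}, near $u_i$ the function $Y$ tends to
\begin{equation}\label{Ylim}
(I^{(0)}_{\alpha_i}(t',\lambda),t-t')-(I^{(-1)}_{\alpha_i}(t',\lambda),1)
+\kappa K^{t'}_{\alpha_i,\gamma(p_*)}(\lambda,0).
\end{equation}

Equations \eqref{edge} say that the coefficients of $(\lambda-u_i)^{-1/2}$ in $Y$ vanish. These coefficients are holomorphic in $t'$. By \eqref{refl} they converge uniformly on $\cU$ to
\[
\sqrt2\,(\Psi_i(t'),t-t')+O(\kappa),\qquad1\le i\le N .
\]
For $\kappa=0$ this system has the single zero $t'=t$, which is non-degenerate. So for small $\kappa$ and large $\Lambda$, equations \eqref{edge} have a unique solution $t'\in\cU$, and it is non-degenerate. As $\Lambda\to\infty$ it tends to a point $t_\kappa=t+O(\kappa)$.

By (a), the derivatives of these coefficients with respect to $\bq$ in the directions $v_\Lambda$, $v\in H$, tend to $\sqrt2(\Psi_i,v)$. So the equations \eqref{edge} are independent. Hence $(b,s,\bq)\in\cP$, and $(s,\bq)$ are local coordinates there. The coefficient of $(\lambda-u_i)^{1/2}$ in \eqref{Ylim} is close to $-2\sqrt2(\Psi_i,1)\ne0$.

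\medskip
\emph{Step 4: the walls decouple.} Fix a small $\kappa\ne0$. Take any sequence $\Lambda\to\infty$. By (b) and Step 2, we may pass to a subsequence along which all the Laurent coefficients that we need converge.

At a wall with $i\in\cI$ we have $Y/\log\Lambda\to\kappa\chi_{\alpha_i}$ and $e_i(\chi)\ne0$. So the coefficients of $1/Y$ tend to $0$. At a wall with $i\notin\cI$, the function $Y$ converges and its leading coefficient tends to $\kappa e_i(p_*)\ne0$. So the coefficients of $1/Y$ converge there. In particular $Y_1$ is non-zero at all end points, so the correlators are holomorphic and are given by \eqref{FT}.

Since $\cT_g$ is a polynomial in the Laurent coefficients, we can pass to the limit in \eqref{FT}. In the limiting recursion the residues at the walls with $i\in\cI$ are absent. The remaining points form two groups, namely the $u_i$ and the walls with $i\notin\cI$. By (c), the limit of $B$ vanishes between the two groups. By induction in \eqref{TR}, the limit of $\cT_g$ is then the sum of the outputs of the two separate recursions. The output of the second one is zero, because $n\ge1$ and by (c) the arguments $j$ vanish at its points.

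The first recursion has $Y$ given by \eqref{Ylim} at $t'=t_\kappa$. By (a), it has $B=\partial_yK^{t_\kappa}$, and its arguments are the $\phi^c_{\alpha_i}$ with $c=[S(t_\kappa)\xi_k]_+$. None of this depends on the subsequence, so the limit $\Lambda\to\infty$ exists. As $\kappa\to0$, these data tend to the data of Proposition \ref{prop:anc} at the point $t$. Therefore the iterated limit is
\[
\langle[S\xi_1]_+(\overline\psi),\dots,[S\xi_n]_+(\overline\psi)\rangle_{g,n}(t),
\]
which is the descendant correlator. \qed

\end{document}
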